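\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\widetilde{\mathbb{I}}}
\newcommand{\diag}{\operatorname{diag}}

\title[An elementary proof that $\kappa$ is necessary]
{An elementary proof of the necessity of the coefficient transformations for AD algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35; Secondary 46L80}
\keywords{AD algebra, total K-theory, Bockstein operations, real rank zero}

\begin{document}

\begin{abstract}
An, Liu and Ma proved that the coefficient transformations $\kappa$ cannot be removed from the ordered total K-theory of AD algebras of real rank zero. We give a short proof of their theorem. Our two algebras are explicit inductive limits, each stage consisting of one dimension drop algebra and finitely many matrix algebras. The two systems differ only in the choice of an endpoint evaluation. The proof uses no range, existence or classification theorem, and no KK-theory.
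\end{abstract}

\maketitle

\section{Introduction}

AD algebras of real rank zero are classified by their total K-theory
$$
\uK(A)=\K_*(A)\oplus\bigoplus_{n\geq2}\K_*(A;\Z_n),
$$
taken with its order, its scale and the action of the Bockstein operations \cite{DG}. These operations form a category $\Lambda$, generated by the maps
$$
\rho_n^i:\K_i(A)\to\K_i(A;\Z_n),\qquad
\beta_n^i:\K_i(A;\Z_n)\to\K_{i+1}(A)
$$
and the coefficient transformations $\kappa_{m,n}^i:\K_i(A;\Z_n)\to\K_i(A;\Z_m)$.

For an algebra $A$ of stable rank one, and in particular for an AD algebra, the order of Dadarlat and Gong \cite[Definition 4.6]{DG} is as follows. For a projection $e$ in a matrix algebra over $A$, let $I_e$ be the ideal of $A$ that it generates. An element $\xi\in\uK(A)$ belongs to $\uK(A)_+$ if its $\K_0(A)$-part is the class of such a projection $e$ and $\xi$ lies in the image of $\uK(I_e)\to\uK(A)$.

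Several authors have asked how much of this structure is needed. Dadarlat and Loring \cite{DL} showed that ordered $\K_*$ alone does not classify AD algebras of real rank zero. Dadarlat and Eilers \cite{DE} showed that $\beta$ cannot be dropped in the classification of real rank zero algebras, and An and Liu \cite{AL} treated $\rho$ in the setting of extensions. When the torsion of $\K_1$ is bounded, Eilers \cite{Ei} classified AD algebras of real rank zero without using $\kappa$. The case of unbounded torsion was recently settled by An, Liu and Ma \cite{ALM}, whose notation we follow.

\begin{definition}
Let $A$ and $B$ be unital AD algebras. Consider a graded group isomorphism $\uK(A)\to\uK(B)$ that maps $\uK(A)_+$ onto $\uK(B)_+$ and $[1_A]$ to $[1_B]$. It is an \emph{ordered scaled $\uK_{\langle\kappa\rangle}$-isomorphism} if it commutes with $\rho$ and $\beta$, and an \emph{ordered scaled $\Lambda$-isomorphism} if it also commutes with $\kappa$.
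\end{definition}

Such a map preserves the scale, which by stable rank one is the order interval from $0$ to $[1]$ in $\K_0$. We give a new proof of the main result of \cite{ALM}.

\begin{theorem}[An--Liu--Ma]\label{thm:main}
There are unital AD algebras $E_0$ and $E_1$ of real rank zero with
$$
(\uK(E_0),\uK(E_0)_+,[1_{E_0}])_{\uK_{\langle\kappa\rangle}}
\cong(\uK(E_1),\uK(E_1)_+,[1_{E_1}])_{\uK_{\langle\kappa\rangle}}
$$
and
$$
(\uK(E_0),\uK(E_0)_+,[1_{E_0}])_{\Lambda}
\ncong(\uK(E_1),\uK(E_1)_+,[1_{E_1}])_{\Lambda}.
$$
In particular, $E_0\ncong E_1$.
\end{theorem}

Here is the idea. An element of $\K_0(E_i;\Z_n)$ will have two coordinates $a_0,a_1$, coming from the endpoints of an interval, and a sequence of coordinates $x_j$. In $E_0$ the sequence is eventually equal to $a_0$, and in $E_1$ it eventually alternates between $a_0$ and $a_1$. The finite-dimensional direct summands of $E_i$ record only the multiples $j!\,x_j$. For fixed $n$ they do not see the $x_j$ with $j\geq n$, so a shear of these coordinates converts one pattern into the other. When all the moduli are linked by $\kappa$, they detect the parity of every $x_j$, and the two patterns can be told apart.

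The underlying mechanism is due to \cite{ALM}: a divisible torsion group $\K_1$, multiplicities that become more and more divisible, and shears that exist for each modulus but cannot be chosen coherently. The comparison of a constant with an alternating sequence of maps appears in \cite{DE}. Direct constructions of such examples from dimension drop algebras and matrix algebras go back to \cite{DL}, and the use of point evaluations to obtain real rank zero follows Goodearl \cite{Go}.

What is new is the realization of this mechanism. In \cite{ALM} the algebras are obtained from two rigid dimension groups by means of the range theorem of \cite{ET}, the universal coefficient theorem and the existence theorem of \cite{DG}. They are distinguished by an analysis of isomorphisms of continuous fields, and the classification theorem then shows that their invariants differ. We write down the connecting maps and compare the invariants directly. Factorial multiplicities let one formula cover all moduli, and the order replaces the rigidity.

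Section 2 contains two standard lemmas. The algebras are defined in Section 3. In Section 4 we compute their K-theory and construct the $\uK_{\langle\kappa\rangle}$-isomorphism. In Section 5 we rule out a $\Lambda$-isomorphism.

\section{Preliminaries}

\subsection{Terminology}
For $q\geq1$, the dimension drop algebra is
$$
\I_q=\{f\in C([0,1],M_q): f(0),f(1)\in\mathbb C1_q\}.
$$
An \emph{AD algebra} is an inductive limit of finite direct sums of matrix algebras over $\I_q$, $\mathbb C$, $C[0,1]$ and $C(\mathbb T)$. We need only the algebras $M_d(\I_q)$ and $M_d$, which we call \emph{blocks}. A unital $C^*$-algebra has \emph{real rank zero} if every self-adjoint element is a limit of invertible self-adjoint elements.

\subsection{K-theory of the blocks}
We use the following basic properties of K-theory with coefficients in $G=\Z$ or $G=\Z_n$; see \cite{Sch} and \cite[Section 4]{DG}. The functors $\K_*(-;G)$ are homotopy invariant, stable, additive on orthogonal sums of homomorphisms and continuous under inductive limits, and they have natural six-term exact sequences. The operations $\rho,\beta,\kappa$ are natural. Finally, $\K_0(M_d;G)=G$ and $\K_1(M_d;G)=0$, and for even $n$ the map $\kappa^0_{2,n}$ on $\K_0(M_d;\Z_n)$ is reduction modulo $2$.

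Let $D=M_d(\I_q)\subseteq C([0,1],M_d\otimes M_q)$. The endpoint evaluations $\delta_0,\delta_1:D\to M_d$ are defined by $f(i)=\delta_i(f)\otimes1_q$.

\begin{lemma}\label{lem:block}
The pair $(\delta_0,\delta_1)$ gives an identification
$$
\K_0(D;G)=\{(a_0,a_1)\in G^2: qa_0=qa_1\},
$$
and $\K_1(D;G)=G/qG$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each evaluation $D\to M_{dq}$, $f\mapsto f(t)$, sends $(a_0,a_1)$ to $qa_0$;
\item the inclusion $D\to M_d(\I_{qr})$, $f\mapsto f\otimes1_r$, fixes $(a_0,a_1)$, and on $\K_1$ it is multiplication by $r$ from $G/qG$ to $G/qrG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $0\to C_0((0,1),M_{dq})\to D\to M_d\oplus M_d\to0$ gives the exact sequence
$$
0\to\K_0(D;G)\to G^2\xrightarrow{\ \partial\ }G\to\K_1(D;G)\to0.
$$
Comparison with the corresponding extension for $C([0,1],M_{dq})$ shows that $\partial(a_0,a_1)=\pm q(a_1-a_0)$. Evaluation at $t$ is homotopic to $\delta_0\otimes1_q$, which gives (i). Part (ii) follows from naturality, since the inclusion is the identity on the quotient and has multiplicity $r$ on the ideal.
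\end{proof}

Thus every block $B$ has $\K_0(B)=\Z$, with the usual positive cone. We call the $\K_0(B)$-part of an element of $\uK(B)$ its \emph{rank}.

\subsection{The order}

\begin{lemma}\label{lem:order}
Let $E=\varinjlim R_k$, where each $R_k$ is a finite direct sum of blocks and the connecting maps are unital and injective.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An element of $\uK(R_k)$ is positive if and only if its component in each block is zero or has rank greater than $0$.
\item Let $\xi\in\uK(E)$ be represented by a compatible sequence $\xi_l\in\uK(R_l)$, $l\geq k$. Then $\xi\geq0$ if and only if $\xi_l\geq0$ for some $l$, and hence for all large $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero projection over a block is nonzero in every irreducible representation, so it is full. This proves (i).

Homomorphisms induce positive maps, which gives one implication in (ii). Conversely, let $\xi\geq0$ have $\K_0$-part $[e]$. We may assume that $e$ comes from a finite stage; write $e_l$ for the corresponding projection over $R_l$. Then $I_e=\varinjlim I_{e_l}$. By continuity, for large $l$ the element $\xi_l$ lies in the image of $\uK(I_{e_l})$ and has $\K_0$-part $[e_l]$.
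\end{proof}

\section{Construction of the algebras}

\subsection{The inductive systems}
Fix a dense sequence $(t_k)_{k\geq1}$ in $[0,1]$. Put $d_1=1$, $d_{k+1}=d_k+k!\,d_k^2$ and $D_k=M_{d_k}(\I_{k!})$. Define a unital homomorphism $\psi_k:D_k\to D_{k+1}$ by
$$
\psi_k(f)=\diag\bigl(f\otimes1_{k+1},\,\underbrace{f(t_k),\dots,f(t_k)}_{d_k}\bigr).
$$
Here each $f(t_k)\in M_{k!d_k}$ is regarded as a matrix with scalar entries over $\I_{(k+1)!}$.

Next define full matrix algebras $C_{k,j}=M_{s(k,j)}$ and $F_{k,j}=C_{k,j}\otimes M_{j!}$ for $1\leq j\leq k$. The sizes are
$$
s(1,1)=1,\qquad s(k+1,j)=s(k,j)+k!\,d_k\quad(j\leq k),\qquad s(k+1,k+1)=d_k,
$$
chosen so that the maps below are unital. Set
$$
R_k=D_k\oplus\bigoplus_{1\leq j\leq k}C_{k,j}\oplus\bigoplus_{1\leq j\leq m<k}F_{m,j}.
$$

\begin{definition}
For $j\geq1$, let $\varepsilon_0(j)=0$, and let $\varepsilon_1(j)\in\{0,1\}$ be the parity of $j$. For $i=0,1$, let $\chi_k^{(i)}:R_k\to R_{k+1}$ send $(f,(c_j),(b_{m,j}))$ to $(\psi_k(f),(c'_j),(b'_{m,j}))$, where
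\begin{equation}\label{eq:maps}
\begin{aligned}
c'_j&=\diag(c_j,f(t_k))\quad(j\leq k),
&\qquad c'_{k+1}&=\delta_{\varepsilon_i(k+1)}(f),\\
b'_{m,j}&=b_{m,j}\quad(m<k),
&\qquad b'_{k,j}&=c_j\otimes1_{j!}\quad(j\leq k).
\end{aligned}
\end{equation}
These maps are unital and injective. Define
$$
E_i=\varinjlim\,(R_k,\chi_k^{(i)}),\qquad i=0,1.
$$
\end{definition}

\subsection{Real rank zero}

\begin{proposition}\label{prop:rr0}
$E_0$ and $E_1$ are unital AD algebras of real rank zero.
\end{proposition}

\begin{proof}
Only the real rank needs proof. It suffices to approximate a self-adjoint element of $R_k$ by invertible self-adjoint elements of later stages. Its components in the matrix blocks cause no difficulty at any stage. Let $f$ be its component in $D_k$, and let $f_l\in D_l$ be the image of $f$ under $\psi_{l-1}\circ\dots\circ\psi_k$. We may assume that $f$ is not invertible, so that $f(t)$ is singular for some $t$.

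Let $\eta>0$. Choose $l\geq k$ with $t_l$ so close to $t$ that $f(t_l)$ has an eigenvalue $\lambda$ with $|\lambda|<\eta$. Then $\lambda$ is also an eigenvalue of $f_l(t_l)$, and this matrix occurs $d_l$ times in $f_{l+1}$. After conjugation by a unitary with scalar entries, therefore,
$$
f_{l+1}=\diag(g,\lambda1_{d_l},b),
$$
where $g=f_l\otimes1_{l+1}\in M_{d_l}(\I_{(l+1)!})$ and $b$ is a self-adjoint scalar matrix. The corner $\diag(g,\lambda1_{d_l})$ is within $2\eta$ of the self-adjoint element
$$
\begin{pmatrix}g&\eta\\ \eta&0\end{pmatrix},
\qquad\text{which has inverse}\qquad
\begin{pmatrix}0&\eta^{-1}\\ \eta^{-1}&-\eta^{-2}g\end{pmatrix}.
$$
Perturbing $b$ as well, we obtain an invertible self-adjoint element of $D_{l+1}$ within $2\eta$ of $f_{l+1}$.
\end{proof}

\section{The Bockstein operations}

\subsection{The K-groups}
The maps $\delta_0$ and $\delta_1$ agree on integral K-theory. Hence so do $\chi_k^{(0)}$ and $\chi_k^{(1)}$, and we may identify
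\begin{equation}\label{eq:integral}
\K_*(E_0)=\K_*(E_1),\qquad [1_{E_0}]=[1_{E_1}].
\end{equation}
By Lemma~\ref{lem:block}, $\K_1(R_k;G)=\K_1(D_k;G)=G/k!\,G$. The connecting map is multiplication by $k+1$, because the point evaluations factor through matrix algebras. It follows that
\begin{equation}\label{eq:K1}
\K_1(E_i)\cong\mathbb Q/\Z,\qquad \K_1(E_i;\Z_n)=0\quad(n\geq2),
\end{equation}
and that $\K_1(D_k)=\Z_{k!}$ embeds in $\K_1(E_i)$.

\begin{lemma}\label{lem:coordinates}
For $n\geq2$, the group $\K_0(E_i;\Z_n)$ consists of the families
$$
(a,x,y)=\bigl((a_0,a_1),\,(x_j)_{j\geq1},\,(y_{m,j})_{1\leq j\leq m}\bigr)
$$
with entries in $\Z_n$ such that, for some $k\geq n$,
\begin{equation}\label{eq:tail}
x_j=a_{\varepsilon_i(j)}\quad\text{whenever } j>k,
\qquad
y_{m,j}=j!\,x_j\quad\text{whenever } m\geq k.
\end{equation}
A family satisfying \eqref{eq:tail} is represented at stage $k$ by the element with components $a$ in $D_k$, $x_j$ in $C_{k,j}$ and $y_{m,j}$ in $F_{m,j}$. For even $n$, the map $\kappa^0_{2,n}$ reduces every coordinate modulo $2$.
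\end{lemma}

\begin{proof}
Let $k\geq n$, so that $k!=0$ in $\Z_n$. By Lemma~\ref{lem:block}, $\K_0(D_k;\Z_n)=\Z_n^2$, and $f\mapsto f(t_k)$ induces zero on this group. Hence $\K_0(R_k;\Z_n)$ consists of all tuples
$$
\bigl(a,(x_j)_{j\leq k},(y_{m,j})_{j\leq m<k}\bigr).
$$
By the definition of $\psi_k$ and \eqref{eq:maps}, the map $\chi_k^{(i)}$ keeps all these coordinates and appends $x_{k+1}=a_{\varepsilon_i(k+1)}$ and $y_{k,j}=j!\,x_j$ for $j\leq k$. Passing to the limit gives the stated description. At each stage the coordinates are induced by homomorphisms to matrix algebras, so the last assertion follows from the naturality of $\kappa$.
\end{proof}

\subsection{The shear}
For $n\geq2$, define $\Theta_n:\K_0(E_0;\Z_n)\to\K_0(E_1;\Z_n)$ by
\begin{equation}\label{eq:shear}
\Theta_n(a,x,y)=(a,x',y),\qquad
x'_j=\begin{cases}
x_j+a_1-a_0,&\text{if $j$ is odd and $j\geq n$},\\
x_j,&\text{otherwise}.
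\end{cases}
\end{equation}
We have $j!\,x'_j=j!\,x_j$ for every $j$, since $j!=0$ in $\Z_n$ when $j\geq n$. So, for each $k\geq n$, the family $(a,x,y)$ satisfies \eqref{eq:tail} with $i=0$ if and only if $(a,x',y)$ satisfies it with $i=1$. Thus $\Theta_n$ is a group isomorphism, and it acts on representatives at each stage $k\geq n$ by the same formula.

By \eqref{eq:integral} and \eqref{eq:K1}, the maps $\Theta_n$ and the identity of $\K_*$ together form a graded group isomorphism $\Theta:\uK(E_0)\to\uK(E_1)$ that preserves the class of the unit.

\begin{proposition}\label{prop:iso}
$\Theta$ is an ordered scaled $\uK_{\langle\kappa\rangle}$-isomorphism.
\end{proposition}

\begin{proof}
Work at a stage $k\geq n$. Every element in the image of $\rho_n^0$ has $a_0=a_1$, so it is fixed by \eqref{eq:shear}. The map $\beta_n^0$ depends only on the component in $D_k$, since matrix algebras have trivial $\K_1$, and \eqref{eq:shear} leaves this component unchanged. The maps $\rho_n^1$ and $\beta_n^1$ vanish on $E_0$ and $E_1$ by \eqref{eq:K1}. Hence $\Theta$ commutes with $\rho$ and $\beta$.

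Let $\xi\in\uK(E_0)_+$. By Lemma~\ref{lem:order}, it has a positive representative $\xi_k\in\uK(R_k)$. We may take $k$ larger than each of the finitely many moduli that occur in $\xi$, and by \eqref{eq:K1} we may assume that $\xi_k$ has no part in any $\K_1(R_k;\Z_n)$.

If the $D_k$-component of $\xi_k$ is zero, then $a=0$ for every modulus. In this case $\xi_k$ also represents $\Theta(\xi)$, which is therefore positive.

Otherwise $\xi_k$ has positive rank in $D_k$. By \eqref{eq:maps}, its image $\xi_{k+1}$ has positive rank in every block $C_{k+1,j}$. The shear changes no ranks, and it changes components only in these blocks. Hence $\Theta(\xi)\geq0$ by Lemma~\ref{lem:order}.

The same argument applies to $\Theta^{-1}$, which subtracts $a_1-a_0$ instead of adding it.
\end{proof}

\section{The necessity of $\kappa$}

\begin{theorem}\label{thm:no}
No graded order isomorphism $\Gamma:\uK(E_0)\to\uK(E_1)$ commutes with $\kappa^0_{2,n}$ for all even $n$.
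\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is such a map. Since $\varepsilon_0=0$, Lemma~\ref{lem:coordinates} provides elements
$$
z_n=\bigl((0,1),0,0\bigr)\in\K_0(E_0;\Z_n),\qquad n\geq2.
$$
At each stage $l\geq n$, the element $z_n$ is represented in the single block $D_l$. Also $z_2\neq0$, and $\kappa^0_{2,n}(z_n)=z_2$ for even $n$. Put $w_n=\Gamma(z_n)$.

We claim that all the $y$-coordinates of $w_n$ vanish. Fix $k\geq2$. Let $g\in\K_0(E_1)$ be the class of the unit of the block $D_k\subseteq R_k$, and let $u\neq0$ in $\K_1(E_1)$ come from $\K_1(D_k)$. Both $g$ and $g+u$ are positive, hence so are $h=\Gamma^{-1}(g)$ and $h+\Gamma^{-1}(u)$. At every late stage $l$, the class $\Gamma^{-1}(u)$ is represented by a nonzero element of $\K_1(R_l)=\K_1(D_l)$. By Lemma~\ref{lem:order}, $h$ has positive rank in $D_l$, and consequently $h+z_n\geq0$. Applying $\Gamma$ gives
$$
g+w_n\geq0.
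$$
For $m<k$, \eqref{eq:maps} shows that $g$ has rank zero in $F_{m,j}$ at every stage from $k$ on. So $y_{m,j}(w_n)=0$ for $m<k$, again by Lemma~\ref{lem:order}. As $k$ was arbitrary, the claim follows.

Now fix $j$. Taking $m$ large in \eqref{eq:tail} gives $j!\,x_j(w_n)=0$ in $\Z_n$ for every $n$. For $n=2\cdot j!$ this says that $x_j(w_n)$ is even. Since $w_2=\kappa^0_{2,n}(w_n)$, we obtain $x_j(w_2)=0$.

Thus all the $x$- and $y$-coordinates of $w_2$ vanish. In $E_1$, however, $x_j=a_0$ for large even $j$ and $x_j=a_1$ for large odd $j$. Hence $w_2=0$, which is impossible because $z_2\neq0$ and $\Gamma$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:rr0}, $E_0$ and $E_1$ are unital AD algebras of real rank zero. Proposition~\ref{prop:iso} gives an ordered scaled $\uK_{\langle\kappa\rangle}$-isomorphism between their invariants, and Theorem~\ref{thm:no} shows that there is no ordered scaled $\Lambda$-isomorphism. A $*$-isomorphism $E_0\to E_1$ would induce one, so $E_0\ncong E_1$.
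\end{proof}

\begin{thebibliography}{9}

\bibitem{AL}
Q.~An and Z.~Liu, \emph{Bockstein operations and extensions with trivial boundary maps}, arXiv:2408.17055.

\bibitem{ALM}
Q.~An, Z.~Liu and X.~Ma, \emph{Bockstein operations and AD algebras with unbounded torsion in $\mathrm K_1$}, arXiv:2608.06844.

\bibitem{DE}
M.~Dadarlat and S.~Eilers, \emph{The Bockstein map is necessary}, Canad. Math. Bull. \textbf{42} (1999), 274--284.

\bibitem{DG}
M.~Dadarlat and G.~Gong, \emph{A classification result for approximately homogeneous $C^*$-algebras of real rank zero}, Geom. Funct. Anal. \textbf{7} (1997), 646--711.

\bibitem{DL}
M.~Dadarlat and T.~A.~Loring, \emph{Classifying $C^*$-algebras via ordered, mod-$p$ K-theory}, Math. Ann. \textbf{305} (1996), 601--616.

\bibitem{Ei}
S.~Eilers, \emph{A complete invariant for AD algebras with real rank zero and bounded torsion in $\mathrm K_1$}, J. Funct. Anal. \textbf{139} (1996), 325--348.

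\bibitem{ET}
S.~Eilers and A.~S.~Toms, \emph{Inductive limits of K-theoretic complexes with torsion coefficients}, J. K-Theory \textbf{1} (2008), 145--168.

\bibitem{Go}
K.~R.~Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem{Sch}
C.~Schochet, \emph{Topological methods for $C^*$-algebras. IV. Mod $p$ homology}, Pacific J. Math. \textbf{114} (1984), 447--468.

\end{thebibliography}

\end{document}
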